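\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ACA}{\mathsf{ACA}_{0}}
\newcommand{\ACAo}{\mathsf{ACA}_{0}^{\omega}}
\newcommand{\QFAC}{\textup{\textsf{QF-AC}}^{0,1}}
\newcommand{\FIN}{\mathsf{FIN}}
\newcommand{\NINa}{\mathsf{NIN}_{\mathsf{alt}}}

\begin{document}
\title[Null functions and the uncountability of the reals]{Null functions in Reverse Mathematics:\\ the uncountability of the reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sanders has shown that the statement \emph{the unit interval is not height countable} is equivalent, in higher-order Reverse Mathematics, to many theorems on regulated functions, including those of Volterra and Blumberg. We give a short and uniform proof of all these equivalences, based on the non-negative functions that have limit zero at every point. The proof never lists the elements of a finite set. It therefore dispenses with the axiom $\FIN$ of the original base theory, which we show to be unprovable from the remaining axioms.
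\end{abstract}

\maketitle

\section{Introduction}
\subsection{Summary}
In a weak logical system, the strength of Cantor's theorem that $\R$ is uncountable depends on what `countable' means. Sanders \cite{Big} singles out the following version, where `finite' is as in Definition \ref{sets}.
\begin{itemize}
\item $\NINa$: there is no $H:[0,1]\to\N$ such that $\{x: H(x)<n\}$ is finite for all $n$.
\end{itemize}
The main theorem of \cite{Big} is that $\NINa$ is equivalent to a long list of basic facts about regulated functions. Its base theory is $\ACAo+\QFAC+\FIN$, where $\FIN$ asserts that finite unions of finite sets are finite, that each finite set of reals can be listed in a finite sequence, and that finite choice holds. This base theory does not decide the matter: even much stronger systems are consistent with an injection from $[0,1]$ to $\N$ (\cite{NS22}).

We prove this theorem in $\ACAo+\QFAC$, using the following notion.

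\begin{defi}
A function $u:[0,1]\to[0,\infty)$ is \emph{null} if $\lim_{y\to x,\,y\neq x}u(y)=0$ for every $x\in[0,1]$. Its \emph{zero set} is $\{x\in[0,1]:u(x)=0\}$.
\end{defi}

It turns out that $\NINa$ says exactly that \emph{every null function has a zero}. The continuity points of a regulated function are the zeros of a null function, and null functions can be added; this yields the forward implications. A null function without zeros is regulated and nowhere continuous; this yields the reversals.

Theorem \ref{main} below comprises Theorems 3.6 and 3.7 of \cite{Big} and the list in \S1.1 there, with all their bracketed variants (numbering as in the arXiv version). We use no result of \cite{Big}. Its companion theorems on restricted function classes and on bounded variation are not our subject.

\subsection{Earlier work}
We describe what is borrowed and what is simplified.

First of all, two constructions come from \cite{Big}: the function that equals $2^{-n}$ on the $n$-th of a sequence of finite sets, and the use of countable choice and the Bolzano--Weierstrass theorem to show that only finitely many discontinuities exceed a given size. They also underlie the short proof by Normann and Sanders \cite[Theorem 3.6]{NS24} that $\NINa$ is equivalent to the existence of a continuity point. That result is already stated without $\FIN$, while the verification that the counterexample is regulated, and the adaptation to further equivalents, are left to the reader. For this single equivalence our ingredients are the same as theirs. The savings concern the full theorem.

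Secondly, the analysis we use is classical. The jumps of regulated functions are studied in \cite{GMW}, and labelling strict local maxima by rational intervals is the standard way to count them (see \cite[Ch.\ IX, \S1]{Saks}).

Thirdly, the proof is simpler than that of \cite{Big} in three respects.
\begin{itemize}
\item One lemma (Lemma \ref{acc}) serves both directions and contains our only use of $\QFAC$. It also does the work for which $\FIN$ was assumed. This is a real weakening of the base theory, by Remark \ref{fin}.
\item The separate arguments for Volterra's theorems, for density and for uncountability become instances of one statement (Lemma \ref{dense}).
\item The hardest item concerns strict local maxima. In \cite{Big} it requires a continuous modification of the function, a modulus of continuity, a functional locating maxima, and a procedure deciding whether a point is a strict local maximum. We replace these by the $\limsup$ of a sequence of rationals. As a result, the discontinuities need no longer be removable.
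\end{itemize}

\subsection{Preliminaries and definitions}
\subsubsection{Reverse Mathematics}
We work in Kohlenbach's framework \cite{Koh}. The system $\ACAo$ is his base theory plus the functional $\exists^{2}$, which decides numerical quantifiers, or equivalently the search operator $\mu^{2}$. It provides comprehension, induction and least-number search for arithmetical formulas with arbitrary parameters. It also computes limits and $\limsup$s of bounded sequences of reals, uniformly in parameters. We use two theorems of $\ACA$ (see \cite[III.2, III.7]{Sim}): every bounded sequence of reals has a convergent subsequence, and every colouring of $\N$ with finitely many colours is constant on an infinite set.

The axiom $\QFAC$ states that for quantifier-free $\varphi$, if $(\forall n\in\N)(\exists \alpha\in\N^{\N})\varphi(n,\alpha)$, then there is a sequence $(\alpha_n)_{n\in\N}$ with $(\forall n)\varphi(n,\alpha_n)$. Given $\exists^2$, we may take $\varphi$ arithmetical, and let $\alpha$ range over finite lists of reals.

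\subsubsection{Some basic definitions}
Our definitions are those of \cite{Big}. Sets of reals are given by characteristic functions. Density and neighbourhoods are relative to $[0,1]$.

\begin{defi}\label{sets}
A set $A\subset[0,1]$ is
\begin{itemize}
\item \emph{finite} if it has a \emph{size bound}, i.e.\ some $N\in\N$ such that no list of $N+1$ distinct reals lies in $A$, and \emph{infinite} otherwise;
\item \emph{height countable} if for some $H:\R\to\N$ all sets $\{x\in A:H(x)<n\}$ are finite;
\item \emph{countable} if some $Y:\R\to\N$ is injective on $A$, and \emph{strongly countable} if some $Y$ maps $A$ bijectively onto $\N$;
\item \emph{enumerable} if some sequence of reals includes all its elements.
\end{itemize}
We write \emph{large} for any one of `not height countable', `not countable', `not strongly countable' and `not enumerable'.
\end{defi}

An injection is a height function, and an enumeration yields an injection by taking least indices. Hence a set that is not height countable is large in all four senses. The set $\Q\cap[0,1]$ is large in none.

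A function $f:[0,1]\to\R$ is \emph{regulated} if its one-sided limits $f(x+)$ and $f(x-)$ exist, where we put $f(0-)=f(0)$ and $f(1+)=f(1)$. These limits are functions of $x$ in $\ACAo$, as they can be taken along $x\pm2^{-k}$. So the set $C_f$ of continuity points exists. Omitting $0$ and $1$ from $C_f$, as in \cite{Big}, changes nothing below.

\begin{defi}
For $f:[0,1]\to\R$, a point $x$ is
\begin{itemize}
\item a point of \emph{lower semi-continuity} if for each $\eps>0$ we have $f>f(x)-\eps$ near $x$;
\item a point of \emph{quasi-continuity} if for each $\eps>0$, every neighbourhood of $x$ has a non-empty open subset on which $|f-f(x)|<\eps$;
\item a \emph{Darboux point} if, whenever $x_n\to x$ from one side and $f(x_n)\to y$, each $z$ strictly between $y$ and $f(x)$ is a value of $f$ arbitrarily close to $x$ on that side;\footnote{The definition in \cite{Big} asks for the value $y$ rather than $z$, apparently by a misprint. Our proof covers both readings.}
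\item a \emph{strict local maximum} if $f(y)<f(x)$ for all $y\ne x$ near $x$.
\end{itemize}
A function is \emph{pointwise discontinuous} if its continuity points are dense in its domain. Integrals are limits of Riemann sums over tagged partitions, as the mesh tends to $0$.
\end{defi}

\section{Finite sets and null functions}\label{null}
In this section, we establish three lemmas on null functions. The first shows that finiteness is a local property.

\begin{lem}[$\ACAo+\QFAC$]\label{acc}
For $X\subset[0,1]$, the following are equivalent:
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item $X$ is infinite;
\item there is a sequence of distinct points of $X$;
\item $X$ has an accumulation point in $[0,1]$.
\end{enumerate}
Hence $u:[0,1]\to[0,\infty)$ is null if and only if $\{u\geq2^{-n}\}$ is finite for all $n\in\N$.
\end{lem}

\begin{proof}
Given (a), use $\QFAC$ to choose for each $n$ a list of $n+1$ distinct points of $X$, and concatenate these lists. Given an accumulation point $c$, use $\QFAC$ to choose $x_n\in X$ with $0<|x_n-c|<2^{-n}$. Either way, we obtain a sequence in $X$ with infinitely many values. Deleting repetitions with $\mu^2$ yields (b). Conversely, (b) implies (a) trivially, and it implies (c) by the Bolzano--Weierstrass theorem.

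Finally, $u$ has limit $0$ at $c$ exactly when $c$ is an accumulation point of none of the sets $\{u\geq 2^{-n}\}$.
\end{proof}

Secondly, the sets that concern us are zero sets of null functions.

\begin{lem}[$\ACAo+\QFAC$]\label{zero}
Each of the following is the zero set of a null function:
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item $C_f$, for regulated $f:[0,1]\to\R$;
\item $[0,1]\setminus\bigcup_n X_n$, for a sequence of finite sets $X_n\subset[0,1]$, and in particular the complement of a height countable set;
\item the intersection of the zero sets of two null functions.
\end{enumerate}
In \textup{(b)}, the null function can be taken to be at most $1$.
\end{lem}

\begin{proof}
For (a), the zero set of
\[
u(x):=|f(x)-f(x-)|+|f(x)-f(x+)|
\]
is $C_f$. Fix $c<1$ and $\eps>0$, and let $(c,d)\subset[0,1]$ be an interval on which $f$ stays within $\eps$ of $f(c+)$. For $y\in(c,d)$, the limits $f(y\pm)$ are also within $\eps$ of $f(c+)$, so $u(y)\leq4\eps$. The same argument applies to the left of any $c>0$, so $u$ is null.

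For (b), put $u(x):=2^{-n}$ for the least $n$ with $x\in X_n$, and $u(x):=0$ if there is no such $n$. Then $\{u\geq2^{-n}\}=X_0\cup\dots\cup X_n$. By the infinite pigeonhole principle, a sequence of distinct points of this set would have a subsequence in a single $X_i$, which is impossible. So $u$ is null by Lemma \ref{acc}.

For (c), add the two functions.
\end{proof}

Thirdly, $\NINa$ provides these zero sets with many points.

\begin{lem}[$\ACAo+\QFAC+\NINa$]\label{dense}
If $Z$ is the zero set of a null function and $E$ is height countable, then $Z\setminus E$ is dense. In particular, $Z$ is dense and large.
\end{lem}

\begin{proof}
By Lemma \ref{zero}, $Z\setminus E$ is the zero set of a null function $u$. Suppose that $u$ has no zero in $[a,b]$, where $0\leq a<b\leq1$. For $t\in[0,1]$, let $H(t)$ be the least $n$ with $u(a+t(b-a))\geq2^{-n}$. The set $\{u\geq2^{-n}\}$ has a size bound by Lemma \ref{acc}, and this is also a size bound for $\{H<n\}$. This contradicts $\NINa$. Finally, $Z$ is not height countable, for otherwise we could take $E=Z$.
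\end{proof}

\section{Main result: regulated functions and the uncountability of $\R$}
We now prove the equivalences. Items (i)--(iii) are versions of Volterra's results in \cite{Vol}, and items (ix) and (x) are versions of Blumberg's theorem \cite{Blu}. Each alternative in brackets, and each sense of `large', counts as a separate statement.

\begin{thm}[$\ACAo+\QFAC$]\label{main}
Each of the following is equivalent to $\NINa$, where $f$ and $g$ range over all regulated functions $[0,1]\to\R$.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item At some point, $f$ and $g$ are both continuous or both discontinuous.
\item $f$ is discontinuous at some rational or continuous at some irrational.
\item If $D\subset[0,1]$ is dense and height countable \textup{(}or: countable, or: strongly countable\textup{)}, then $f$ is discontinuous at some point of $D$ or continuous at some point outside $D$.
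\item For every sequence of finite sets $X_n\subset[0,1]$, the set $[0,1]\setminus\bigcup_nX_n$ is dense \textup{(}or: large\textup{)}.
\item $f$ has a point of continuity \textup{(}or: of quasi-continuity, or: of lower semi-continuity, or: a Darboux point\textup{)}.
\item $C_f$ is dense \textup{(}or: $C_f$ is large, or: the Darboux points of $f$ are dense\textup{)}.
\item If $0\leq f\leq1$ and $\int_0^1f$ exists and is $0$, then $f$ has a zero \textup{(}or: a dense set of zeros\textup{)}.
\item If $F(x):=\int_0^xf$ exists for all $x\in[0,1]$, then there is $c\in(0,1)$ where $F$ has derivative $f(c)$.
\item There is a dense set $D$ such that $f{\upharpoonright}D$ is continuous.
\item There is a dense and large set $D$ such that $f{\upharpoonright}D$ is pointwise discontinuous.
\item If $0<f\leq1$, there are $x$ and $N$ such that $f(y)\geq2^{-N}$ whenever $|y-x|<2^{-N}$.
\item If $0<f\leq1$, there is a dense set $D$ such that $f{\upharpoonright}D$ is locally bounded away from zero on $D$.
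\item There are $a,b\in[0,1]$ such that $\{x:f(a)\leq f(x)\leq f(b)\}$ is infinite.
\item Some point is not a strict local maximum of $f$ \textup{(}or: the same for those $f$ that have only removable discontinuities\textup{)}.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{The forward implications.} Assume $\NINa$.

First of all, apply Lemma \ref{dense} to the sets from Lemma \ref{zero}. The case $Z=C_f\cap C_g$ gives (i). The case $Z=C_f$, with $E=\Q\cap[0,1]$ or $E=D$, gives (ii) and (iii). The case $Z=[0,1]\setminus\bigcup_nX_n$ gives (iv). Since $C_f$ is dense and large, and a continuity point has all the properties named in (v), we obtain (v) and (vi). The set $D=C_f$ witnesses (ix), (x) and (xii), and any $x\in C_f$ witnesses (xi).

Secondly, let $c$ be any point of the dense set $C_f\cap(0,1)$.
\begin{itemize}
\item For (vii), we show that $f(c)=0$. Otherwise $f\geq f(c)/2>0$ on a closed interval of some length $\ell>0$. Every partition having the endpoints of this interval as nodes then has Riemann sum at least $\ell f(c)/2$, contradicting $\int_0^1f=0$.
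\item For (viii), suppose that $|f-f(c)|\leq\eps$ on $[x,y]$. Extending fine partitions of $[0,x]$ to $[0,y]$ shows that $|F(y)-F(x)-f(c)(y-x)|\leq\eps(y-x)$. Taking $x=c$ or $y=c$, we get $F'(c)=f(c)$.
\item For (xiii), pick $a$ with $f(a)<f(c)$ and $b$ with $f(b)>f(c)$, using $c$ itself where no such point exists. Then $f(a)\leq f\leq f(b)$ on a neighbourhood of $c$.
\end{itemize}

Thirdly, for (xiv), suppose that every point is a strict local maximum of $f$. For each non-degenerate closed interval $I\subset[0,1]$ with rational endpoints, let $q_k$ be the first point that maximises $f$ among the first $k+1$ rationals of $I$. Put $m_I:=\limsup_kq_k$, a point of $I$. As $m_I$ is a local maximum, $f(m_I)\geq f(q_k)$ for infinitely many $k$. Hence
\begin{equation}\label{max}
f(m_I)\geq f(q)\quad\text{for all }q\in I\cap\Q.
\end{equation}
The points $m_I$ form a sequence, so Lemma \ref{dense} provides $c\in C_f\cap(0,1)$ different from all of them. Take $I$ containing $c$ such that $f<f(c)$ on $I\setminus\{c\}$. Then $f(m_I)<f(c)$, whereas \eqref{max} and continuity at $c$ give $f(m_I)\geq f(c)$. This contradiction proves (xiv).

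\smallskip

\emph{The reversals.} Assume that $[0,1]$ is height countable. By Lemma \ref{zero}(b), there is a null function $h$ with $0<h\leq1$. Having limit $0$ everywhere, $h$ is regulated and has only removable discontinuities. Moreover, for every $x$,
\begin{equation}\label{peak}
0<h(y)<h(x)/2\quad\text{for all $y\neq x$ near $x$}.
\end{equation}

First of all, by \eqref{peak}, every $x$ is a strict local maximum, and $h$ is neither lower semi-continuous nor quasi-continuous at $x$, let alone continuous. Nor is $x$ a Darboux point: $h$ has limit $0$ at $x$, but omits the values $0$ and $\frac34h(x)$ near $x$. This refutes (xiv), (v), and the two density versions of (vi). The pair consisting of $h$ and a constant function refutes (i).

Secondly, a dense set $D$ has no isolated points, so at every $x\in D$ the function $h{\upharpoonright}D$ has limit $0$ and a positive value. It is thus nowhere continuous and nowhere locally bounded away from zero. This refutes (ix), (x) and (xii), and the case $D=[0,1]$ refutes (xi).

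Thirdly, the sets $X_n:=\{h\geq2^{-n}\}$ are finite by Lemma \ref{acc}, and they cover $[0,1]$. This refutes the density version of (iv). It also refutes (xiii), since $\{h\geq h(a)\}$ lies in some $X_n$. Now let $N$ be a size bound for $X_n$. In a tagged partition, a point is the tag of at most two intervals, so at most $2N$ intervals have their tag in $X_n$. A Riemann sum of $h$ on $[0,x]$ with mesh $\delta$ therefore lies between $0$ and $2^{-n}+2N\delta$. Thus $\int_0^xh=0$ for all $x$, although $h$ has no zero. This refutes (vii) and (viii).

Finally, let $h_0$ equal $h$ on the irrationals and $0$ on the rationals. Then $h_0$ is null, hence regulated, and
\[
C_{h_0}=\Q\cap[0,1]=[0,1]\setminus\textstyle\bigcup_n\{h_0\geq2^{-n}\}.
\]
The sets in the union are finite, and $\Q\cap[0,1]$ is dense, enumerable and strongly countable. This refutes (ii), (iii), and the versions of (iv) and (vi) with `large'.
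\end{proof}

In conclusion, we check that $\FIN$ has really been removed, and is not just a consequence of the axioms we kept. Nothing above depends on this remark.

\begin{rem}\label{fin}
The system $\ACAo+\QFAC$ does not prove that every finite set of reals can be listed. Indeed, assume the latter statement and fix $A\subset\N$ and $n\in\N$. Under a fixed injective arithmetical coding, let $X$ be the set of reals that code a sequence of Turing jumps $(A,A',\dots,A^{(k)})$ with $k\leq n$. By arithmetical induction there is at most one such sequence for each $k$, so $X$ has size bound $n+1$. From a list that includes $X$, select a member of $X$ with $k$ maximal. If $k<n$, one more jump gives a longer member of $X$; hence $k=n$.

We have derived the $\Pi^1_2$-statement that $A^{(n)}$ exists for all $A$ and $n$, which $\ACA$ does not prove (\cite[\S6.3]{Hir}). However, $\ACAo+\QFAC$ is conservative over $\Sigma^1_1$-$\mathsf{AC}_0$ (\cite[\S2]{Hun}), and the latter is $\Pi^1_2$-conservative over $\ACA$ (\cite[IX.4]{Sim}).
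\end{rem}

\begin{thebibliography}{99}

\bibitem{Blu} H.~Blumberg, \emph{New properties of all real functions}, Trans. Amer. Math. Soc. \textbf{24} (1922), 113--128.

\bibitem{GMW} C.~Goffman, G.~Moran, and D.~Waterman, \emph{The structure of regulated functions}, Proc. Amer. Math. Soc. \textbf{57} (1976), 61--65.

\bibitem{Hir} D.~R.~Hirschfeldt, \emph{Slicing the truth}, World Scientific, 2015.

\bibitem{Hun} J.~Hunter, \emph{Higher-order reverse topology}, Ph.D. thesis, University of Wisconsin--Madison, 2008.

\bibitem{Koh} U.~Kohlenbach, \emph{Higher order reverse mathematics}, Reverse Mathematics 2001, Lect. Notes Log. \textbf{21}, ASL, 2005, 281--295.

\bibitem{NS22} D.~Normann and S.~Sanders, \emph{On the uncountability of $\R$}, J. Symb. Log. \textbf{87} (2022); arXiv:2007.07560.

\bibitem{NS24} D.~Normann and S.~Sanders, \emph{On two recent extensions of the Big Five of Reverse Mathematics}, arXiv:2406.10716 (2024).

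\bibitem{Saks} S.~Saks, \emph{Theory of the integral}, 2nd ed., Monografie Matematyczne \textbf{7}, 1937.

\bibitem{Big} S.~Sanders, \emph{Big in Reverse Mathematics: the uncountability of the reals}, J. Symb. Log. \textbf{89} (2024), no.~4; arXiv:2208.03027.

\bibitem{Sim} S.~G.~Simpson, \emph{Subsystems of second order arithmetic}, 2nd ed., Cambridge University Press, 2009.

\bibitem{Vol} V.~Volterra, \emph{Alcune osservazioni sulle funzioni punteggiate discontinue}, Giornale di Matematiche \textbf{19} (1881), 76--86.

\end{thebibliography}
\end{document}
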